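\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Exponential rank bounds for graded complexes without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider finite graded free complexes in $n$ variables with nonzero
homology of finite length, such that the even and odd homology have no
degree in common. For the standard grading we prove that the rank is at
least $\frac12(7/4)^n$, and at least $2^n$ once the homology is large
enough. An exponential bound is also obtained for every unimodular toric
grading.
\end{abstract}

\section{Introduction}

The Bernstein-Gelfand-Gelfand correspondence, cf. \cite{BGG}, and its
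version for toric complete intersections, cf. \cite{Ba}, turn the rank of
a minimal free complex into the dimension of the homology of a Koszul dual
module. This paper is concerned with the question of how small that number
can be. Let $S$ be a polynomial algebra in $n \geq 1$ variables over a
field $k$ of characteristic zero, and let $F$ be a finite complex of
finitely generated graded free $S$-modules with nonzero homology of finite
length. The Koszul complex has rank $2^n$. The inequality
$\rk F \geq 2^n$ was expected in general, as an algebraic counterpart of
Halperin's toral rank conjecture, cf. \cite{Ha}. It is a case of a
conjecture of Avramov-Buchweitz-Iyengar, who proved a bound linear in $n$,
cf. \cite{ABI}.

The expected inequality was established by Boocher-DeVries for
$\Z^n$-graded complexes, cf. \cite{BD}, and by Walker for resolutions, cf.
\cite{W}. Walker's argument shows that
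\begin{equation}\label{walker}
\rk F \cdot \sum_i \dim H_i(F) \;\geq\;
2^n \Big| \sum_i (-1)^i \dim H_i(F) \Big|.
\end{equation}
In characteristic two the inequality $\rk F \geq 2^n$ holds for all
complexes, by a recent theorem of VandeBogert, cf. \cite{V}. In
characteristic zero it is false, as shown by Iyengar-Walker in \cite{IW},
and the problem is to decide whether the rank is nevertheless exponential
in $n$. In the known counterexamples from \cite{IW} the right hand side of
\eqref{walker} is zero.

We solve this problem for \textit{cancellation-free} complexes, i.e. those
for which the even and the odd homology are never both nonzero in the same
internal degree. This class contains all resolutions, the complexes of
Iyengar-Walker and their external tensor products, and the complexes
attached to vector bundles with natural cohomology. No restriction is put
on the length of $F$, the degrees of its differentials or the size of its
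homology. We do not settle the problem for arbitrary complexes: the
estimates below tolerate an exponential amount of cancellation, but give
nothing when the graded Euler characteristic vanishes identically.

The paper is organized as follows. In Section 2 we write the argument
behind \eqref{walker} separately in each internal degree, and for all
tensor powers. This step is due in substance to Walker, see also
\cite{BMTW} for the cyclic Adams operations. The new work is to estimate
from below the convolution operator which takes the place of the factor
$2^n$.

In Section 3 this is done for every unimodular grading by $\Z^m$, such as
the grading of the homogeneous coordinate ring of a unimodular toric
variety in the sense of \cite{BPS}. For cancellation-free $F$ we obtain
$$
\rk F \;\geq\; \max\big(2^{(n-m)/2},\, 2^m\big) \;\geq\; 2^{n/3},
$$
see Theorem \ref{toric}. The role of unimodularity is suggested by the
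theorem of Dahmen-Micchelli and Jia on translates of box splines, cf.
\cite{BHR}.

Section 4 treats the standard grading. Here we also use the integrality of
the Euler characteristic, through its Mahler measure, and prove that
$$
\rk F \;\geq\; \tfrac12 \,(7/4)^n,
$$
see Theorem \ref{standard}. The base cannot be raised to $1.961$. On the
other hand, Theorem \ref{large} shows that the original bound $2^n$ holds
as soon as $\dim H(F) \geq (n4^n)^n$. Thus, in a fixed number of
variables, the cancellation-free counterexamples to it have homology of
bounded size. In Section 5 we deduce estimates for complexes over exterior
algebras, vector bundles on projective spaces, complete intersections and
nilpotent Lie algebras.

\section{Tensor powers of a graded complex}

\subsection{Gradings and Hilbert series}

Let $V$ be a vector space over $k$, let $x_1, \ldots, x_n$ be a basis of
$V^*$ and set $S = Sym^\bullet(V^*)$. We fix a lattice $A \simeq \Z^m$
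generated by elements $\alpha_1, \ldots, \alpha_n$ and grade $S$ by
$\deg x_j = \alpha_j$. The grading is assumed to be positive, i.e. some
linear function on $A$ is positive on all $\alpha_j$. Then the graded
components of $S$ are finite dimensional. The \textit{standard grading} is
the case $A = \Z$, $\alpha_j = 1$.

For $f = \sum f_\alpha t^\alpha$ in the group ring $\Z[A]$ set
$$
\|f\|_1 = \sum |f_\alpha|, \qquad
\|f\|_2 = \Big(\sum |f_\alpha|^2\Big)^{1/2}.
$$
By the triangle inequality, $\|fg\|_q \leq \|f\|_1 \|g\|_q$ for
$q = 1, 2$.

Throughout Sections 2--4, $F$ denotes a finite complex of finitely
generated $A$-graded free $S$-modules, with differential of internal
degree zero, such that $0 < \dim_k H(F) < \infty$. Let $\beta_{i,\alpha}$
be the number of basis elements of $F_i$ of degree $\alpha$. Consider the
following four elements of $\Z[A]$:
$$
b_F = \sum_{i, \alpha} \beta_{i, \alpha}\, t^\alpha, \qquad
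p_F = \sum_{i, \alpha} (-1)^i \beta_{i, \alpha}\, t^\alpha,
$$
$$
h_F = \sum_{i, \alpha} \dim H_i(F)_\alpha\, t^\alpha, \qquad
\chi_F = \sum_{i, \alpha} (-1)^i \dim H_i(F)_\alpha\, t^\alpha.
$$
Thus $\rk F = \|b_F\|_1$. Computing the Euler characteristic of each
graded component of $F$ in two ways, we get
\begin{equation}\label{euler}
p_F = \chi_F \prod_{j=1}^n (1 - t^{\alpha_j}), \qquad
\|p_F\|_2 \leq \|p_F\|_1 \leq \rk F.
\end{equation}
The amount of cancellation in $\chi_F$ is measured by
$$
\kappa(F) = \frac{\|h_F\|_2}{\|\chi_F\|_2} \in [1, \infty].
$$
We call $F$ \textit{cancellation-free} if for each $\alpha$ all indices
$i$ with $H_i(F)_\alpha \neq 0$ have the same parity. This is equivalent
to $\kappa(F) = 1$, and it implies $\|\chi_F\|_1 = \dim H(F)$.

\bigskip
\noindent
\textbf{Remark.} Even if $\chi_F \neq 0$, the identity \eqref{euler} alone
gives no exponential bound for the standard grading. The pigeonhole
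solution of the Prouhet-Tarry-Escott problem, cf. Chapter XXI of
\cite{HW}, provides a nonzero integer polynomial $p$ divisible by
$(1-t)^n$ with $\|p\|_1 \leq n(n-1) + 2$.

\subsection{A Lefschetz inequality}

For an integer $r \geq 2$ set
$$
\Phi_r(t) = \prod_{j=1}^n
\big(1 + t^{\alpha_j} + \ldots + t^{(r-1)\alpha_j}\big),
$$
and for $f \in \Z[A]$ write $f(t^r) = \sum f_\alpha t^{r \alpha}$.

\begin{prop}\label{lefschetz}
For $r \geq 2$ and $q = 1, 2$ one has
$$
\|\chi_F(t^r)\, \Phi_r(t)\|_q \leq (\rk F)^{r-1} \|h_F\|_q.
$$
\end{prop}
\textit{Proof.} Let $G = F^{\otimes r}$, the tensor product being taken
over $S$. Filtering $F^{\otimes (r-1)}$ by homological degree, we obtain a
finite filtration of $G$ whose quotients are direct sums of shifted copies
of $F$, one copy for each basis element of $F^{\otimes(r-1)}$. The long
exact sequences of homology give the coefficientwise inequality
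\begin{equation}\label{filtration}
h_G \leq b_F^{\,r-1} h_F.
\end{equation}

Let $\sigma$ be the cyclic permutation of the factors of $G$, with the
usual Koszul signs. It is an automorphism of the complex $G$ and
$\sigma^r = 1$. We compute the series
$$
L = \sum_{i, \alpha} (-1)^i \,
tr \big(\sigma \,|\, (G_i)_\alpha\big)\, t^\alpha.
$$
Choose a homogeneous basis of $F$. Then $\sigma$ permutes the induced
basis of $G$ up to signs, and only the elements $e^{\otimes r}$ contribute
to the trace. If $e$ has homological degree $i$, then $\sigma$ multiplies
$e^{\otimes r}$ by $(-1)^{i(r-1)}$, while $e^{\otimes r}$ has homological
degree $ir$. The resulting sign is $(-1)^i$. Hence by \eqref{euler}
$$
L = \frac{p_F(t^r)}{\prod_j (1 - t^{\alpha_j})}
= \chi_F(t^r)\, \Phi_r(t).
$$
Each $G_\alpha$ is a finite dimensional complex, so the coefficient
$L_\alpha$ can also be computed on homology. There it is a signed sum of
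$\dim H(G)_\alpha$ roots of unity, and therefore
$|L_\alpha| \leq \dim H(G)_\alpha$. Together with \eqref{filtration} this
gives $\|L\|_q \leq \|b_F\|_1^{r-1} \|h_F\|_q$. $\square$

\section{Unimodular gradings}

The grading is called \textit{unimodular} if any $m$ linearly independent
elements among $\alpha_1, \ldots, \alpha_n$ form a basis of $A$. Examples
are the standard grading, the $\Z^n$-grading, and the grading of the
homogeneous coordinate ring of a product of projective spaces.

\subsection{An elementary inequality}

For $0 < f < 1$ put
$$
\ell_r(f) = \log \Big| \sum_{j=0}^{r-1} e^{\pm 2 \pi \sqrt{-1}\, j f/r} \Big|
= \log \frac{\sin \pi f}{\sin (\pi f/r)}.
$$
Set $\gamma_2 = \sqrt{2}$ and $\gamma_r = r/2$ for $r \geq 3$.

\begin{lemma}\label{calculus}
For $r \geq 2$ and $0 < f < 1$ one has
$$
(1-f)\, \ell_r(f) + f\, \ell_r(1-f) \geq \log \gamma_r.
$$
\end{lemma}
\textit{Proof.} Since $\sin y \leq y$ for $y \geq 0$, the exponential of
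the left hand side is at least
$$
\frac{r \sin \pi f}{\pi f^{1-f} (1-f)^f}.
$$
The weighted inequality of arithmetic and geometric means gives
$f^{1-f}(1-f)^f \leq 2f(1-f)$. Also $\sin \pi f \geq \pi f(1-f)$: by
symmetry we may assume $f \leq 1/2$, and then this follows from
$\sin y \geq y - y^3/6$. So the displayed quantity is at least $r/2$,
which settles the case $r \geq 3$.

Now let $r = 2$. By symmetry assume $f \leq 1/2$ and put
$w = \pi(\frac12 - f) \in [0, \frac{\pi}{2})$. Then
$$
2 \ell_2(f) = \log 2 + \log (1 + \sin w), \qquad
2 \ell_2(1-f) = \log 2 + \log (1 - \sin w).
$$
Set $\lambda(w) = \frac12 \log \frac{1 + \sin w}{1 - \sin w}$, so that
$\lambda' = 1/\cos w$ and $\lambda \geq \sin w$. The assertion becomes
$$
g(w) := \log \cos w + \frac{2w}{\pi} \lambda(w) \geq 0.
$$
As $g(0) = 0$, it suffices to show that the function
$$
\psi(w) := \pi \cos w \cdot g'(w) = 2w - \pi \sin w + 2 \lambda(w) \cos w
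$$
is nonnegative. It vanishes at $0$ and tends to zero at $\pi/2$. It is
also concave, because
$$
\psi'' = \pi \sin w - 2 \tan w - 2 \lambda \cos w
\leq \Big(\pi - \frac{2}{\cos w} - 2 \cos w\Big) \sin w
\leq (\pi - 4) \sin w \leq 0.
$$
Hence $\psi \geq 0$. $\square$

\subsection{Choosing a root of a character}

Let $A^\vee = Hom(A, \Z)$ and let $T = (A^\vee \otimes \R)/A^\vee$ be the
compact torus of characters of $A$, with its Haar measure of total mass
one. Elements of $\Z[A]$ are viewed as functions on $T$, the value of
$t^\alpha$ at $x$ being $e^{2 \pi \sqrt{-1} \langle \alpha, x \rangle}$.
Each point of $T$ has $r^m$ preimages under multiplication by $r$. We need
one at which $\Phi_r$ is exponentially large.

\begin{lemma}\label{root}
Suppose that the grading is unimodular. Then for almost every $x \in T$
there exists $y \in T$ such that $ry = x$ and
$|\Phi_r(y)| \geq \gamma_r^n$.
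\end{lemma}
\textit{Proof.} Lift $x$ to $A^\vee \otimes \R$. Since all $\alpha_j$ are
nonzero, outside a set of measure zero we can write
$\langle \alpha_j, x \rangle = c_j + f_j$ with $c_j \in \Z$ and
$0 < f_j < 1$. Consider
$$
\Pi = \{ z \in A^\vee \otimes \R \;|\;
c_j \leq \langle \alpha_j, z \rangle \leq c_j + 1
\textrm{ for all } j \}.
$$
This is a bounded polytope, since the $\alpha_j$ span $A$. At a vertex $v$
of $\Pi$ some $m$ linearly independent $\alpha_j$ take integer values. By
unimodularity they form a basis of $A$, hence $v \in A^\vee$.
Consequently $\langle \alpha_j, v \rangle \in \{c_j, c_j + 1\}$ for
\textit{every} $j$.

Write $x = \sum_v \mu_v v$ as a convex combination of the vertices.
Pairing with $\alpha_j$, we see that the vertices with
$\langle \alpha_j, v \rangle = c_j + 1$ have total weight $f_j$. Thus
$\langle \alpha_j, x - v \rangle$ is equal to $f_j$ with weight $1 - f_j$,
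and to $-(1 - f_j)$ with weight $f_j$. The points $y_v = (x - v)/r$
satisfy $r y_v = x$ in $T$, and by Lemma \ref{calculus}
$$
\sum_v \mu_v \log |\Phi_r(y_v)| =
\sum_{j=1}^n \big[ (1 - f_j)\, \ell_r(f_j) + f_j\, \ell_r(1 - f_j) \big]
\geq n \log \gamma_r.
$$
So one of the $y_v$ has the required property. $\square$

\bigskip
\noindent
\textbf{Remark.} The lemma fails without unimodularity. If $A = \Z$ and
one of the degrees is equal to $2$, then $\Phi_2$ vanishes at both square
roots of $t = -1$.

\subsection{The rank estimate}

\begin{theorem}\label{toric}
Suppose that the grading is unimodular and $\chi_F \neq 0$. Then
$\rk F \geq 2^m$, and for every $r \geq 2$
\begin{equation}\label{main}
\kappa(F)\, (\rk F)^{r-1} \geq r^{-m/2} \gamma_r^n.
\end{equation}
In particular:

(1) If $F$ is cancellation-free, then
$\rk F \geq \max(2^{(n-m)/2}, 2^m) \geq 2^{n/3}$.

(2) If $\kappa(F) \leq K^n$ for a real number $K \geq 1$, then
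$\rk F \geq \exp\big(n/(22K^2)\big)$.
\end{theorem}
\textit{Proof.} By \eqref{euler} the Newton polytope of $p_F$ has as a
Minkowski summand the parallelepiped spanned by any $m$ independent
$\alpha_j$. Its normal fan refines that of the parallelepiped, so it has
at least $2^m$ vertices. Hence $\rk F \geq \|p_F\|_1 \geq 2^m$.

Next, by the Plancherel formula and Lemma \ref{root}
\begin{equation}\label{plancherel}
\|\chi_F(t^r)\, \Phi_r(t)\|_2^2
= \int_T |\chi_F(x)|^2 \; \frac{1}{r^m} \sum_{ry = x} |\Phi_r(y)|^2 \, dx
\;\geq\; r^{-m} \gamma_r^{2n} \|\chi_F\|_2^2.
\end{equation}
Comparing with Proposition \ref{lefschetz} for $q = 2$ we get
\eqref{main}.

For part (1) take $r = 2$. This gives $(\rk F)^2 \geq 2^{n-m}$, and
multiplying by $\rk F \geq 2^m$ we get $(\rk F)^3 \geq 2^n$. For part (2)
take $r = \lceil 4 e K^2 \rceil$. Since $m \leq n$, \eqref{main} gives
$$
(\rk F)^{r-1} \geq \Big(\frac{\sqrt{r}}{2K}\Big)^n \geq e^{n/2},
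$$
and it remains to note that $2(r-1) \leq 8eK^2 \leq 22 K^2$. $\square$

\bigskip
\noindent
When $S$ is the homogeneous coordinate ring of a unimodular toric variety,
the number $n - m$ in part (1) is the dimension of that variety.

\section{The standard grading}

In this section $A = \Z$ and all $\alpha_j = 1$, so that
$\Phi_2 = (1+t)^n$ and $p_F = (1-t)^n \chi_F$.

\subsection{An estimate via the Mahler measure}

Write the points of the unit circle as $e^{\sqrt{-1}\,\theta}$ with
$|\theta| \leq \pi$. Proposition \ref{lefschetz} is most effective when
$\chi_F$ is concentrated near $\theta = 0$, and \eqref{euler} when it is
concentrated near $\theta = \pm \pi$. The next proof plays the two against
each other.

\begin{theorem}\label{standard}
For the standard grading, if $\chi_F \neq 0$ then
$$
\kappa(F) \cdot \rk F \geq \tfrac12 \, (7/4)^n.
$$
In particular, a cancellation-free complex has rank at least
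$\frac12 (7/4)^n$.
\end{theorem}
\textit{Proof.} Write $N = \rk F$, $\kappa = \kappa(F)$, $\chi = \chi_F$.
Integrals over subsets of the circle are taken with respect to
$d\theta/2\pi$. Let $I$ be the arc $|\theta| \leq 2$, let $I'$ be its
complement, and set
$$
a = 2 \cos \tfrac12 = 1.755\ldots, \qquad b = 2 \sin 1 = 1.682\ldots
$$
If $\kappa N \geq a^n/2$ we are done, so assume that
$\kappa N < a^n/2$.

For $\theta \in I$ the square root $u = e^{\sqrt{-1}\,\theta/2}$ satisfies
$|1 + u| = 2 \cos (\theta/4) \geq a$. The equality in \eqref{plancherel}
and Proposition \ref{lefschetz} therefore give
$$
\frac{a^{2n}}{2} \int_I |\chi|^2 \;\leq\; \kappa^2 N^2 \|\chi\|_2^2
\;\leq\; \frac{a^{2n}}{4} \|\chi\|_2^2.
$$
It follows that $\int_I |\chi|^2 \leq \int_{I'} |\chi|^2$.

Consider the function $\rho(\theta) = \max(b, 2|\sin (\theta/2)|)$. It is
equal to $b$ on $I$, and to $|1 - e^{\sqrt{-1}\,\theta}| \geq b$ on $I'$.
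Using \eqref{euler} we obtain
$$
\int_I |\chi|^2 \rho^{2n} \;\leq\; b^{2n} \int_{I'} |\chi|^2
\;\leq\; \int_{I'} |\chi|^2 \rho^{2n} \;\leq\; \|p_F\|_2^2 \;\leq\; N^2.
$$
So the integral of $|\chi|^2 \rho^{2n}$ over the whole circle is at most
$2N^2$.

Since $\chi$ is a nonzero Laurent polynomial with integer coefficients,
Jensen's formula shows that $\int \log |\chi| \geq 0$: this integral is at
least the logarithm of the absolute value of the leading coefficient. By
concavity of the logarithm
$$
\log (2N^2) \;\geq\; \int \log \big(|\chi|^2 \rho^{2n}\big)
\;\geq\; 2n \int \log \rho.
$$
To estimate the last integral, note that $\log (2 \sin (\theta/2))$ is
concave, and its values at $\theta = 2$, $2.5$, $\pi$ exceed $0.5205$,
$0.6407$, $0.6931$, respectively. Replacing it on $[2, \pi]$ by the two
chords, we find
$$
\int_0^\pi \log \rho \; d\theta \;>\;
2 \cdot 0.5205 + 0.5 \cdot 0.5806 + 0.6415 \cdot 0.6669 \;>\; 1.759.
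$$
Thus $\int \log \rho > 1.759/\pi > 0.5598 > \log (7/4)$. We conclude that
$N \geq (7/4)^n/\sqrt{2}$, and the theorem follows since
$\kappa \geq 1$. $\square$

\subsection{Complexes with large homology}

Let $\Delta$ be the operator of multiplication by $t - 1$ on Laurent
polynomials. The following is a special case of the Kallman-Rota
inequality, cf. \cite{KR}. We recall the short proof.

\begin{lemma}\label{landau}
For any Laurent polynomial $f$ one has
$\|\Delta f\|_1^2 \leq 4 \|f\|_1 \|\Delta^2 f\|_1$.
\end{lemma}
\textit{Proof.} For $\tau > 0$ the series $e^{\tau(t-1)}$ has nonnegative
coefficients with sum one, so $e^{\tau \Delta}$ does not increase the norm
$\|\cdot\|_1$ of a summable series. The Taylor formula
$$
e^{\tau \Delta} f = f + \tau \Delta f +
\int_0^\tau (\tau - s)\, e^{s \Delta} \Delta^2 f \, ds
$$
gives
$\|\Delta f\|_1 \leq \frac{2}{\tau} \|f\|_1 + \frac{\tau}{2} \|\Delta^2 f\|_1$.
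Now minimize over $\tau$. $\square$

\begin{theorem}\label{large}
For the standard grading, if $F$ is cancellation-free and
$\dim H(F) \geq (n4^n)^n$, then $\rk F \geq 2^n$.
\end{theorem}
\textit{Proof.} Suppose that $N = \rk F < 2^n$. Put $\chi = \chi_F$ and
$c_j = \|\Delta^j \chi\|_1 > 0$. Then $c_0 = \dim H(F)$ since $F$ is
cancellation-free, and $c_n \leq N$ by \eqref{euler}. By Lemma
\ref{landau} each ratio $c_{j+1}/c_j$ is at least one quarter of the
preceding one. Multiplying these ratios, we get
$c_n/c_0 \geq (c_1/c_0)^n \, 2^{-n(n-1)}$, and so
\begin{equation}\label{slow}
\frac{c_1}{c_0} \leq 2^{n-1} \Big(\frac{N}{c_0}\Big)^{1/n}
< \frac{1}{n 2^n}.
\end{equation}

We now compare $(1+t)^n \chi(t^2)$ with $2^{n-1}(1+t) \chi(t^2)$. The
latter has norm $2^n c_0$, since its even and odd parts do not overlap.
Writing $j = 2 \lfloor j/2 \rfloor + \epsilon_j$, the difference of the
two is
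$$
\sum_{j=0}^n \binom{n}{j}\, t^{\epsilon_j}
\big(t^{2 \lfloor j/2 \rfloor} - 1\big) \chi(t^2).
$$
Its norm is at most $2^{n-1} n c_1$, because
$\|(t^d - 1)\chi\|_1 \leq d\, c_1$ for $d \geq 0$. Proposition
\ref{lefschetz} with $r = 2$ and $q = 1$ yields
$$
N c_0 \geq 2^n c_0 - 2^{n-1} n c_1.
$$
By \eqref{slow} this means $N > 2^n - \frac12$, which is impossible for an
integer $N < 2^n$. $\square$

\section{BGG correspondence and applications}

\subsection{Complexes over an exterior algebra}

Let $E = \Lambda^\bullet(V)$, with $V$ placed in degree one. Consider a
nonzero finite complex $P$ of finitely generated graded free $E$-modules.
We assume that no integer occurs as the degree of a generator both in an
even and in an odd term of $P$. For instance, this holds if $P$ is
\textit{pure}, i.e. each $P_i$ is generated in a single degree $d_i$ and
the $d_i$ are strictly increasing.

\begin{corr}\label{exterior}
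For any such complex $\dim_k H(P) \geq \frac12 (7/4)^n$. If the rank of
$P$ over $E$ is at least $(n4^n)^n$, then $\dim_k H(P) \geq 2^n$.
\end{corr}
\textit{Proof.} We apply the BGG functor. Let $e_1, \ldots, e_n \in V$ be
dual to $x_1, \ldots, x_n$. Set $F = S \otimes_k P$, giving $(P_i)_d$
homological degree $i - d$ and internal degree $-d$. The differential on
$S \otimes P_i$ is $1 \otimes \delta_P + (-1)^i \sum_j x_j \otimes e_j$.
Since $F \otimes_S k = P$, the minimal complex homotopy equivalent to $F$
has rank $\dim H(P)$.

Filter $F$ by the index $i$. The quotients are sums of Koszul complexes,
and a generator of degree $d$ in $P_i$ contributes to their homology a
single class, of internal degree $-d-n$ and homological degree $i-d-n$. By
assumption, classes of the same internal degree have the same parity.
Hence the spectral sequence degenerates, $F$ is cancellation-free, and
$\dim H(F)$ is the rank of $P$. It remains to apply Theorems
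\ref{standard} and \ref{large} to the minimal complex. $\square$

\bigskip
\noindent
\textbf{Remark.} The example of Iyengar-Walker, cf. \cite{IW}, is the pure
complex $E(-2) \to E$ given by a symplectic form in $n = 2l$ variables. By
the Lefschetz property of this form its homology has dimension
$\binom{2l+2}{l+1}$. External tensor powers of this complex are again
pure. Taking $l = 12$ we get, for every $n$ divisible by $24$, a pure
complex with
$$
\dim H(P) = \binom{26}{13}^{n/24} < 1.961^n.
$$
So the best possible base in Theorem \ref{standard} and Corollary
\ref{exterior} lies between $1.75$ and $1.961$, and Theorem \ref{large}
needs some lower bound on the homology. Its other hypothesis is needed as
well: the flat substitution $x_j \mapsto x_j^D$ preserves the rank of a
complex over $S$ and multiplies the dimension of its homology by $D^n$.

\subsection{Vector bundles with natural cohomology}

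Let $n \geq 3$. Recall that a vector bundle $\mathcal{E}$ on
$\mathbb{P}^{n-1}$ has \textit{natural cohomology} if for every $d$ at
most one of the groups $H^i(\mathcal{E}(d))$ is nonzero. Denote by
$\beta(\mathcal{E})$ the sum of the Betti numbers of the $S$-module
$\bigoplus_d H^0(\mathcal{E}(d))$.

\begin{corr}
If $\mathcal{E}$ has natural cohomology and is not a direct sum of line
bundles, then
$$
\beta(\mathcal{E}) + \beta(\mathcal{E}^*) \geq \tfrac12\, (7/4)^n.
$$
\end{corr}
\textit{Proof.} Let $G$ and $G'$ be the minimal resolutions of the modules
of sections of $\mathcal{E}$ and $\mathcal{E}^*$. These modules are dual
to each other and have depth at least two, so $G'$ has length at most
$n-2$ and we can form the complex
$$
F = \big( \ldots \to G_1 \to G_0 \to (G'_0)^* \to (G'_1)^* \to \ldots
\to (G'_{n-2})^* \big).
$$
It is exact at all $G_i$ and at $(G'_0)^*$. The sheaves associated with
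$(G')^*$ form a right resolution of $\mathcal{E}$ by sums of line bundles.
Hence the homology at $(G'_i)^*$ is $\bigoplus_d H^i(\mathcal{E}(d))$ for
$1 \leq i \leq n-2$. It is finite dimensional, and the total homology is
nonzero by the splitting criterion of Horrocks, cf. \cite{Ho}. By
assumption $F$ is cancellation-free, so Theorem \ref{standard} applies.
$\square$

\subsection{Complete intersections}

Let $W_1, \ldots, W_c$ be an $A$-homogeneous regular sequence in $S$. As
in \cite{Ba}, denote the quotient by $S_W$. The notion of a
cancellation-free complex makes sense over $S_W$ without change.

\begin{corr}
Let $G$ be a cancellation-free finite complex of finitely generated
$A$-graded free $S_W$-modules with $0 < \dim H(G) < \infty$. If the
grading is unimodular then $\rk G \geq 2^{n/3 - c}$. If it is standard
then $\rk G \geq 2^{-c-1} (7/4)^n$, and moreover
$\rk G \geq 2^{\dim S_W}$ whenever $\dim H(G) \geq (n4^n)^n$.
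\end{corr}
\textit{Proof.} The Koszul resolution of $S_W$ over $S$ has rank $2^c$.
Filtering $G$ by homological degree, we see that its minimal free
resolution over $S$ has rank at most $2^c \rk G$. This resolution has the
same homology as $G$, so the assertions follow from Theorems \ref{toric},
\ref{standard} and \ref{large}. $\square$

\subsection{Nilpotent Lie algebras}

For a finite dimensional nilpotent Lie algebra $\mathfrak{g}$ with a
central subspace $\mathfrak{z}$, the toral rank conjecture predicts
$\dim H^\bullet(\mathfrak{g}) \geq 2^{\dim \mathfrak{z}}$, cf. \cite{Ha}.
The use of the graded Euler characteristic in this problem goes back to
Deninger-Singhof, cf. \cite{DS}.

\begin{corr}
Let $\mathfrak{g}$ be a finite dimensional Lie algebra graded by positive
integer weights, and let $\mathfrak{z}$ be a nonzero central subspace of a
single weight $d$. If the even and odd cohomology of
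$\mathfrak{g}/\mathfrak{z}$ have no weight in common, then
$$
\dim H^\bullet(\mathfrak{g}) \geq \tfrac12\, (7/4)^{\dim \mathfrak{z}}.
$$
\end{corr}
\textit{Proof.} Take $V = \mathfrak{z}$, with dual bases $e_j$, $x_j$ as
before, and grade the dual spaces by positive weights. On
$C = S \otimes \Lambda^\bullet(\mathfrak{g}^*)$ consider the sum of the
Chevalley-Eilenberg differential and $\sum_j x_j \otimes \iota_{e_j}$,
where $\iota$ denotes contraction. Its square is zero since
$\mathfrak{z}$ is central. It preserves weight, and has cohomological
degree one if the $x_j$ are given degree two. Filtering by the number of
factors from $(\mathfrak{g}/\mathfrak{z})^*$ leaves only the Koszul
differential on $S \otimes \Lambda^\bullet(\mathfrak{z}^*)$. Therefore
$H(C) = H^\bullet(\mathfrak{g}/\mathfrak{z})$, while
$H(C \otimes_S k) = H^\bullet(\mathfrak{g})$.

Let $F$ be the direct summand of $C$ formed by the weights divisible by
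$d$. To an element of weight $dw$ and cohomological degree $i$ assign
internal degree $w$ and homological degree $2w - i$. Then $S$ lies in
homological degree zero and $F$ becomes a finite complex of free modules
for the standard grading. Its homology is finite dimensional and contains
the class of $1$, and $F$ is cancellation-free by assumption. The minimal
complex homotopy equivalent to $F$ has rank at most
$\dim H^\bullet(\mathfrak{g})$, so we conclude by Theorem \ref{standard}.
$\square$

\end{document}
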